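\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\QQ}{\Q_2}
\newcommand{\KK}{\mathcal{K}_2}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\erfc}{erfc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\title[Number fields unramified away from $2$]{A short proof of Jones's theorem on number fields unramified away from $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jones proved that no number field of degree $9$ through $15$ is unramified outside $\{2,\infty\}$. We give a short unconditional proof. It uses no tables of local fields, no lists of transitive groups, and no earlier nonexistence theorems for such fields. It also covers degrees $3$, $5$, $6$, and $7$.
\end{abstract}

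\maketitle

Write $\KK$ for the set of number fields in which no odd prime ramifies. This set is closed under passing to subfields, composita, and Galois closures.

The fields of small degree in $\KK$ were investigated by Tate, Harbater, Brueggeman, and Lesseni \cite{tate,harb,brug,les8,les9}, and Jones \cite{jones} showed that the degrees $9$ through $15$ do not occur. Jones bounds the root discriminant of the Galois closure. For this he uses tables of $2$-adic fields, including the $1823$ octic fields of \cite{jr-octic}, and a machine computation with a pro-$2$ group. He then sifts the $564$ transitive groups of the relevant degrees, with the help of earlier nonexistence theorems. Here we prove the same theorem without any of these inputs.

We also compare upper and lower bounds for discriminants, but for different fields. Our lower bound is the inequality of Odlyzko and Poitou \cite{odlyzko,poitou}, with the terms from primes of norm $2$ retained. Playing such terms against bounds for the different is a known method; see Brueggeman and Doud \cite{bd}. Applied to the field $K$ itself, it leaves only the degrees $9$, $10$, and $12$, and it determines the local degrees of $K$ at $2$. Each remaining case is then settled by one auxiliary field: the resolvent on pairs of embeddings, the field $K(\zeta_8)$, or the Galois closure of $K$ over a quadratic subfield. Crude ramification estimates suffice for these three fields. Section~\ref{sec:local} contains the estimates, and section~\ref{sec:global} contains the proof of the theorem.

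A \emph{local algebra} is a finite product of finite extensions of $\QQ$. If $A$ is a local algebra, then $c(A)$ is the $2$-adic valuation of its discriminant, and $g(A)$ is the number of its factors having residue degree $1$. For $K\in\KK$, we write $c(K)$ and $g(K)$ for these invariants of $K\otimes\QQ$. So $K$ has discriminant $\pm2^{c(K)}$, and it has $g(K)$ primes of norm $2$. The number of real embeddings of $K$ is $r(K)$. We write $C_2$ for the group of order $2$, and $D_4$ for the dihedral group of order $8$.

\section{Local fields}\label{sec:local}

Fix a finite Galois extension $L/\QQ$ which splits all local algebras under discussion, and let $\Gamma=\Gal(L/\QQ)$.

\subsection{Slopes and orbits}

We write $\Gamma^{(u)}$ for the ramification groups in the upper numbering of \cite{serre}. As in \cite{jr-local,jones}, we shift the index and put $\Gamma^s=\Gamma^{(s-1)}$. Thus $\Gamma^s$ is the inertia group for $0<s\le1$.

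Let $A$ be a local algebra of degree $m$. The group $\Gamma$ permutes the set $X_A$ of the $m$ homomorphisms of $\QQ$-algebras $A\to L$. Let $o_A(s)$ be the number of orbits of $\Gamma^s$ on $X_A$. Since $c(A)$ is the Artin conductor of this permutation representation \cite[VI, \S2]{serre}, we have
\begin{equation}\label{orbits}
c(A)=\int_0^\infty\bigl(m-o_A(s)\bigr)\,ds.
\end{equation}
Orbit counts of this kind are used to compare discriminants of resolvents in \cite{jr-tamewild}.

If $B$ is a subalgebra of $A$, then $X_A$ maps onto $X_B$, so $o_A(s)\ge o_B(s)$. If $A$ is a field, then $A$ has a subfield of degree $o_A(s)$, because $\Gamma^s$ is normal in $\Gamma$. We say that $A$ has \emph{slopes at most $\sigma$} if $\Gamma^s$ acts trivially on $X_A$ for all $s>\sigma$. This property passes to subfields, composita, and Galois closures.

We need two more standard facts. First, if $F/E$ is an extension of $2$-adic fields with ramification index $e$, then its different has exponent at most $e-1+v_F(e)$ \cite[III, \S6]{serre}. In particular, a quadratic extension of $E$ has discriminant exponent at most $2v_E(2)+1$. Also, if $F/\QQ$ has degree $d=ef$, with residue degree $f$, then
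\begin{equation}\label{hensel}
c(F)\le d\,(1+\ord_2e)-f.
\end{equation}
Second, suppose that $P=\Gal(L/E)$ and that $P_1$ is a normal subgroup with fixed field $E_1$. Then $P^{(u)}$ maps onto $(P/P_1)^{(u)}$, and
\begin{equation}\label{herbrand}
P^{(u)}\cap P_1=P_1^{(\psi(u))},
\end{equation}
where $\psi=\psi_{E_1/E}$ is the Herbrand function \cite[IV, Props.~2, 14, 15]{serre}.

\subsection{Slope bounds}

The next lemma is a form of the slope bounds in \cite[\S1.3]{jones}. We give a direct proof.

\begin{lemma}\label{slope}
If $A$ is a local algebra of degree $m$ and $j\ge1$ is an integer, then $o_A(s)\ge\min(m,2^j)$ for $s>j+2$. In particular, if $m\le2^j$, then $A$ has slopes at most $j+2$.
\end{lemma}

\begin{proof}
Let $E\subseteq L$ be a subfield such that $L/E$ is totally ramified and $P=\Gal(L/E)$ is a $2$-group, and put $e=v_E(2)$. We claim that for $j\ge0$ and $u>(j+1)e$, the group $P^{(u)}$ lies in every subgroup $H\le P$ of index at most $2^j$.

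This is clear if $H=P$, and so for $j=0$. Otherwise, choose a subgroup $P_1\supseteq H$ of index $2$ in $P$, with fixed field $E_1$. The ramification break $t$ of $E_1/E$ is one less than its discriminant exponent, so $t\le2e<u$. Hence $P^{(u)}\subseteq P_1$, and \eqref{herbrand} gives $P^{(u)}=P_1^{(2u-t)}$. Since $2u-t>2je=j\,v_{E_1}(2)$, the claim follows by induction on $j$.

Now let $P$ be the wild inertia subgroup of $\Gamma$. By \eqref{herbrand}, $\Gamma^s=P^{(e(s-1))}$ for $s>1$. So for $s>j+2$, the group $\Gamma^s$ acts trivially on every $P$-set with at most $2^j$ elements. If all $P$-orbits in $X_A$ are this small, then $o_A(s)=m$. A larger orbit maps onto a $P$-set with exactly $2^j$ elements, because $P$ is a $2$-group, and then $o_A(s)\ge2^j$.
\end{proof}

\begin{cor}\label{crude}
Let $A$ be a local algebra of degree $m\ge4$ with slopes at most $5$, and let $f$ be the number of orbits of inertia on $X_A$. If $o_A(s)\ge q$ for all $s>4$, then
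\[c(A)\le5m-3f-2-q.\]
One can always take $q=4$.
\end{cor}

\begin{proof}
The integrand in \eqref{orbits} is at most $m-f$ on $(0,3]$, at most $m-2$ on $(3,4]$, at most $m-q$ on $(4,5]$, and zero afterwards. The last assertion is Lemma~\ref{slope} with $j=2$.
\end{proof}

\begin{cor}\label{tower}
\textup{(a)} A quartic extension of $\QQ$ with no quadratic subfield has slopes at most $3$.

\textup{(b)} A totally ramified octic extension $F/\QQ$ with $c(F)\ge28$ has subfields $F_2\subset F_4$ of degrees $2$ and $4$.
\end{cor}

\begin{proof}
(a) For $s>3$, the number of orbits is at least $2$ and is the degree of a subfield. So it is $4$.

(b) If $F$ had no quartic subfield, then in the same way $o_F(s)=8$ for $s>4$, and \eqref{orbits} would give $c(F)\le3\cdot7+6=27$. So $F$ has a quartic subfield $F_4$. The tower formula for discriminants gives $c(F)\le2c(F_4)+9$, whence $c(F_4)\ge10$. A quartic field with slopes at most $3$ has $c\le9$ by \eqref{orbits}, so $F_4$ has a quadratic subfield by (a).
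\end{proof}

\subsection{Composita}

Let $M=\QQ(\zeta_8)=\QQ(\sqrt{-1},\sqrt2)$. It has degree $4$ and $c(M)=8$. As a compositum of quadratic fields, it has slopes at most $3$.

\begin{prop}\label{zeta8}
Let $F/\QQ$ be a field of degree $m=2$, $4$, or $8$. If $m=8$, assume that $F$ has a quadratic subfield. Then $c(F\otimes M)$ is at most $16$, $48$, or $128$, respectively.
\end{prop}

\begin{proof}
Since $X_{F\otimes M}=X_F\times X_M$, formula \eqref{orbits} becomes
\[
c(F\otimes M)=12m-\int_0^3o_{F\otimes M}(s)\,ds+4\int_3^\infty\bigl(m-o_F(s)\bigr)\,ds.
\]
If $F$ is quartic with no quadratic subfield, then the last integral vanishes by Corollary~\ref{tower}(a), and the bound $48$ follows.

Otherwise, $F$ contains a quadratic field $B$. The square classes of $\QQ$ are generated by $-1$, $2$, and $5$. So $B\otimes M$ is unramified over $M$, and $c(B\otimes M)=16$. By \eqref{orbits}, $\int_0^3o_{B\otimes M}(s)\,ds=24-16=8$. Hence the first integral above is at least $8$. By Lemma~\ref{slope}, the second is at most $0$, $2$, or $6+4$ for $m=2$, $4$, or $8$. These values give the stated bounds.
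\end{proof}

\section{Number fields of degree at most $15$}\label{sec:global}

Sections~\ref{sec:reduce}--\ref{sec:ten} prove the following theorem.

\begin{thm}[Jones]\label{main}
If $K\in\KK$ has degree $n\le15$, then $n$ is $1$, $2$, $4$, or $8$. In particular, $\KK$ contains no field of degree $9$ through $15$.
\end{thm}

Our lower bounds come from an unconditional consequence of Weil's explicit formula; see \cite{poitou} or \cite[\S2]{odlyzko}. Let $\varphi$ be a smooth even function with $\varphi(0)=1$, such that $\varphi$ and $\varphi'$ decay exponentially. Suppose that $\varphi$ and its Fourier transform are nonnegative. Then every number field $K$ of degree $n$ satisfies
\begin{equation}\label{explicit}
\begin{split}
\log|\mathrm{disc}\,K|\ge{}&n\Bigl(\gamma+\log4\pi-\int_0^\infty\frac{1-\varphi(x)}{\sinh x}\,dx\Bigr)
+r(K)\int_0^\infty\frac{\varphi(x)\,dx}{2\cosh^2(x/2)}\\
&+4\sum_{\mathfrak p}\sum_{j\ge1}\frac{\log N\mathfrak p}{1+N\mathfrak p^{\,j}}\,\varphi(j\log N\mathfrak p)-4\int_0^\infty\varphi(x)\,dx.
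\end{split}
\end{equation}
Here $\gamma$ is Euler's constant, and $\mathfrak p$ runs over the primes of $K$. We use two instances of this inequality.

\begin{prop}\label{lower}
If $K\in\KK$ has degree $n$, then
\begin{align}
c(K)&\ge3.71\,n+0.63\,r(K)+1.86\,g(K)-10.23,\label{small}\\
c(K)&\ge4.28\,n+1.26\,r(K)+2.71\,g(K)-25.58.\label{large}
\end{align}
\end{prop}

\begin{proof}
Take $\varphi(x)=e^{-x^2/b^2}$, so that $4\int_0^\infty\varphi=2b\sqrt\pi$. Put
\[
\eta=\int_0^\infty\bigl(1-\varphi(x)\bigr)e^{-x}\,dx=1-\tfrac12b\sqrt\pi\,e^{b^2/4}\erfc(b/2).
\]
The function $1/\sinh x-2e^{-x}$ is positive, and its integral against $x^2$ is $\frac72\zeta(3)-4<0.2072$. Since $1-\varphi(x)\le x^2/b^2$, the first integral in \eqref{explicit} is at most $2\eta+0.2072/b^2$. Next, $1/(2\cosh^2(x/2))$ is a probability density on $(0,\infty)$ with second moment $\pi^2/3$. By Jensen's inequality, the second integral is at least $e^{-\pi^2/(3b^2)}$. In the double sum, keep only the terms with $N\mathfrak p=2$ and $j\le7$. Now divide by $\log2$. Table~\ref{constants} lists the resulting coefficients for $b=2$ and $b=5$.
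\end{proof}

\begin{table}[htb]
\caption{Constants for Proposition~\ref{lower}. The first row uses $\erfc(1)=0.1572992\ldots$ and $\erfc(5/2)=0.000406952\ldots$.}\label{constants}
\renewcommand{\arraystretch}{1.3}
\[
\begin{array}{|c|r|r|}
\hline
&b=2&b=5\\
\hline
\eta&0.24212\ldots&0.06588\ldots\\
(\gamma+\log4\pi-2\eta-0.2072/b^2)/\log2&3.710\ldots&4.282\ldots\\
e^{-\pi^2/(3b^2)}/\log2&0.633\ldots&1.264\ldots\\
4\sum_{j=1}^7\varphi(j\log2)/(1+2^j)&1.869\ldots&2.713\ldots\\
2b\sqrt\pi/\log2&10.228\ldots&25.571\ldots\\
\hline
\end{array}
\]
\end{table}

Combining \eqref{large} with the local bound gives the form in which we will mostly use it.

\begin{cor}\label{test}
Let $R\in\KK$, and write $R\otimes\QQ=\prod_iA_i$, where each $A_i$ is a local algebra of degree $m_i\ge4$ with slopes at most $5$. If $o_{A_i}(s)\ge q_i$ for all $s>4$, then
\[
1.26\,r(R)+\sum_i\bigl(7.71+q_i-0.72\,m_i\bigr)\le25.58.
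\]
\end{cor}

\begin{proof}
Let $f_i$ be the number of orbits of inertia on $X_{A_i}$. If $f_i=1$, then $A_i$ is a totally ramified field and $g(A_i)=1$. So $3f_i+2.71\,g(A_i)\ge5.71$ in every case. Corollary~\ref{crude} now gives
\[
4.28\,m_i+2.71\,g(A_i)-c(A_i)\ge7.71+q_i-0.72\,m_i.
\]
Sum over $i$ and apply \eqref{large} to $R$.
\end{proof}

\subsection{Reduction to degrees 9, 10, and 12}\label{sec:reduce}

We begin by applying \eqref{small} to the field itself.

\begin{prop}\label{reduce}
Suppose that $K\in\KK$ has degree $n\le15$, and that $n$ is not $1$, $2$, $4$, or $8$. Then $n$ is $9$, $10$, or $12$, and $K\otimes\QQ=F\times F'$ for fields $F$ and $F'$ of degrees $8$ and $n-8$. Moreover, $F$ has subfields $F_2\subset F_4$ of degrees $2$ and $4$.
\end{prop}

\begin{proof}
Define the weight of a field $E/\QQ$ of degree $d=ef$ to be
\[w(E)=3.71\,d+1.86\,g(E)-c(E).\]
By \eqref{small}, the weights of the factors of $K\otimes\QQ$ have sum at most $10.23-0.63\,r(K)$. By \eqref{hensel},
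\[
w(E)\ge d\,(2.71-\ord_2e)+f+1.86\,g(E)\ge d\,(2.71-\ord_2d)+2.86.
\]
The second inequality is clear for $f=1$ and for $f\ge3$, and for $f=2$ it follows from $\ord_2e=\ord_2d-1$. So we have these lower bounds.
\[
\begin{array}{c|ccccc}
d&1&2&4&8&\text{any other }d\le15\\
\hline
w(E)\ge&5.57&6.28&5.70&0.54&10.99
\end{array}
\]
For the last column, write $d=2^vt$ with $t\ge3$ odd and $v\le2$, and note that $2^v(2.71-v)\ge2.71$.

All the weights are positive. Hence every factor has degree $1$, $2$, $4$, or $8$, and at most one factor has degree less than $8$. Since $n\le15$, at most one factor has degree $8$. This gives the stated values of $n$ and the decomposition $F\times F'$.

If $n=9$, then $r(K)\ge1$. So $w(F')+0.63\,r(K)\ge5.70$ in all three cases, and $w(F)\le4.53$. That is,
\[c(F)\ge25.15+1.86\,g(F).\]
By \eqref{hensel}, an octic field with $f>1$ has $c\le22$. So $F$ is totally ramified, $g(F)=1$, and $c(F)\ge28$. Corollary~\ref{tower}(b) supplies the subfields.
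\end{proof}

We keep the notation of Proposition~\ref{reduce} from now on. By Lemma~\ref{slope}, $F$ and $F'$ have slopes at most $5$. So does $R\otimes\QQ$ for every subfield $R$ of the Galois closure of $K$.

\subsection{Degree 9}\label{sec:nine}

Here the auxiliary field is the resolvent on pairs.

\begin{prop}\label{nine}
No field in $\KK$ has degree $9$.
\end{prop}

\begin{proof}
Suppose that $K$ is such a field, and let $G\le S_9$ be the Galois group of its Galois closure. A decomposition group at $2$ fixes one embedding of $K$ and is transitive on the other eight, which we identify with $X_F$. So $G$ is $2$-transitive, and its action on unordered pairs defines a field $R\in\KK$ of degree $36$. A permutation of nine points of order at most $2$ stabilizes at least four pairs. Applying this to complex conjugation gives $r(R)\ge4$.

The pairs fall into four sets, each stable under the decomposition group. There are $8$ pairs containing the fixed embedding. Among the pairs in $X_F$, there are $4$ whose members agree on $F_4$, another $8$ whose members agree on $F_2$ but not on $F_4$, and $16$ whose members differ on $F_2$. So $R\otimes\QQ$ is a product of four local algebras, each of degree at least $4$. Corollary~\ref{test}, with every $q_i=4$, gives
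\[
25.58\ge1.26\cdot4+4\cdot11.71-0.72\cdot36=25.96,
\]
a contradiction.
\end{proof}

\subsection{Degrees 10 and 12}\label{sec:ten}

The choice of auxiliary field now depends on whether $K$ has a quadratic subfield.

\begin{prop}\label{ten}
No field in $\KK$ has degree $10$ or $12$.
\end{prop}

\begin{proof}
Suppose that $K$ is such a field, of degree $n$. If $K$ has no quadratic subfield, then $K\cap\Q(\zeta_8)=\Q$. So $R=K\otimes\Q(\zeta_8)$ is a field in $\KK$ of degree $4n$, and
\[R\otimes\QQ=(F\otimes M)\times(F'\otimes M).\]
For $n=10$, Proposition~\ref{zeta8} gives $c(R)\le128+16=144$, while \eqref{large} gives $c(R)\ge145.62$. For $n=12$, the two bounds are $c(R)\le128+48=176$ and $c(R)\ge179.86$. Both cases are impossible.

So $K$ has a quadratic subfield $k$. It is $\Q(\sqrt{-1})$ or $\Q(\sqrt{\pm2})$, so $\hat k=k\otimes\QQ$ is a field. Let $R$ be the Galois closure of $K$ over $k$, and let $H=\Gal(R/k)$, a transitive subgroup of $S_{n/2}$. Let $E$ be a completion of $R$ above $2$, with decomposition group $\Delta=\Gal(E/\hat k)\le H$. Then $R\otimes\QQ\cong E^h$, where $h=[H:\Delta]$, and $[E:\QQ]=2|\Delta|$.

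The orbits of $\Delta$ have lengths $[F:\hat k]=4$ and $[F':\hat k]\le2$. Since $F$ is a tower of quadratic extensions of $\QQ$, its Galois closure has $2$-power degree. So $\Delta$ embeds in $D_4\times C_2$, and it has order $4$, $8$, or $16$. Intersecting $\Delta$ with the center of the factor $D_4$ gives a normal subgroup $Z$ of order at most $2$, with $\Delta/Z$ elementary abelian.

The fixed field $E_0$ of $Z$ is thus a compositum of quadratic extensions of $\hat k$. These are quartic over $\QQ$, so $E_0$ has slopes at most $4$ by Lemma~\ref{slope}. Therefore $o_E(s)\ge[E_0:\QQ]\ge|\Delta|$ for $s>4$. Corollary~\ref{test}, with $m_i=2|\Delta|$ and $q_i=|\Delta|$, gives
\[h\,\bigl(7.71-0.44\,|\Delta|\bigr)\le25.58.\]
So $h\le4$, $h\le6$, or $h\le38$, according as $|\Delta|=4$, $8$, or $16$.

Let $h_0$ be the odd part of $|H|$, which divides $h$. We have $h_0\ne1$, since $n/2$ divides $|H|$. We also have $h_0\ne3$, since otherwise a Sylow $2$-subgroup of $H$ would fix a field of degree $6$ over $\Q$, contrary to Proposition~\ref{reduce}. So $h_0\ge5$, which excludes $|\Delta|=4$.

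If $|\Delta|=8$, then $h=5$ and $|H|=40$. This forces $n=10$, and $H$ has index $3$ in $S_5$. If $|\Delta|=16$, then $n=12$, and $h=h_0$ is a multiple of $3$ dividing $6!/16=45$. So $h$ is $9$ or $15$, and $H$ has index $5$ or $3$ in $S_6$. But for $\ell\ge5$, the simplicity of $A_\ell$ shows that $S_\ell$ has no subgroup of index strictly between $2$ and $\ell$.
\end{proof}

Propositions~\ref{reduce}, \ref{nine}, and~\ref{ten} together prove Theorem~\ref{main}. We recover the application to simple groups given in \cite{jones}.

\begin{cor}
A finite group with a subgroup of index $9$ through $15$ is not the Galois group over $\Q$ of a field in $\KK$. This applies to $A_9,\dots,A_{15}$, $M_{11}$, $M_{12}$, and $PSL_3(3)$.
\end{cor}

\begin{proof}
The fixed field of such a subgroup would contradict Theorem~\ref{main}. The listed groups act transitively on $9,\dots,15$, $11$, $12$, and $13$ points, respectively.
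\end{proof}

\begin{thebibliography}{Les06b}

\bibitem[Bru01]{brug}
S.~Brueggeman, \emph{Septic number fields which are ramified only at one small prime}, J. Symbolic Comput. \textbf{31} (2001), 549--555.

\bibitem[BD08]{bd}
S.~Brueggeman and D.~Doud, \emph{Local corrections of discriminant bounds and small degree extensions of quadratic base fields}, Int. J. Number Theory \textbf{4} (2008), 349--361.

\bibitem[Har94]{harb}
D.~Harbater, \emph{Galois groups with prescribed ramification}, Contemp. Math. \textbf{174} (1994), 35--60.

\bibitem[Jon10]{jones}
J.~W. Jones, \emph{Number fields unramified away from $2$}, J. Number Theory \textbf{130} (2010), 1282--1291. References are to the version arXiv:math/0605649.

\bibitem[JR06]{jr-local}
J.~W. Jones and D.~P. Roberts, \emph{A database of local fields}, J. Symbolic Comput. \textbf{41} (2006), 80--97.

\bibitem[JR08]{jr-octic}
J.~W. Jones and D.~P. Roberts, \emph{Octic $2$-adic fields}, J. Number Theory \textbf{128} (2008), 1410--1429.

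\bibitem[JR14]{jr-tamewild}
J.~W. Jones and D.~P. Roberts, \emph{The tame-wild principle for discriminant relations for number fields}, Algebra Number Theory \textbf{8} (2014), 609--645.

\bibitem[Les06a]{les8}
S.~Lesseni, \emph{The nonexistence of nonsolvable octic number fields ramified only at one small prime}, Math. Comp. \textbf{75} (2006), 1519--1526.

\bibitem[Les06b]{les9}
S.~Lesseni, \emph{Nonsolvable nonic number fields ramified only at one small prime}, J. Th\'eor. Nombres Bordeaux \textbf{18} (2006), 617--625.

\bibitem[Odl90]{odlyzko}
A.~M. Odlyzko, \emph{Bounds for discriminants and related estimates for class numbers, regulators and zeros of zeta functions: a survey of recent results}, S\'em. Th\'eor. Nombres Bordeaux (2) \textbf{2} (1990), 119--141.

\bibitem[Poi77]{poitou}
G.~Poitou, \emph{Sur les petits discriminants}, S\'eminaire Delange--Pisot--Poitou \textbf{18} (1976/77), expos\'e~6.

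\bibitem[Ser79]{serre}
J.-P. Serre, \emph{Local fields}, Graduate Texts in Mathematics 67, Springer, 1979.

\bibitem[Tat94]{tate}
J.~Tate, \emph{The non-existence of certain Galois extensions of $\Q$ unramified outside $2$}, Contemp. Math. \textbf{174} (1994), 153--156.

\end{thebibliography}

\end{document}
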